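\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\title{Level bounds for algebras of conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give effective bounds for the level of generators of the algebra of $\SL_r$ conformal blocks on any smooth $n$-pointed curve of genus $g$. For $n\geq 3$ the level required is $\min(n,r)^{r/2}$, up to a factor $2^{O(r)}(g+n)$. We also disprove a conjecture of Moon and Yoo on these generators.
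\end{abstract}

\maketitle

\section{Introduction}
Moon and Yoo proved in \cite{MY1,MY2} that the algebra of type A conformal blocks is finitely generated. Their proof uses the minimal model program and gives no bound, and they leave effective generation as an open problem. In this paper, we give a bound for every smooth pointed curve, and show that its growth in the rank is essentially optimal.

\subsection{Quasi-parabolic bundles}
We work over $\C$. Let $C$ be a smooth connected projective curve of genus $g$ with distinct marked points $p_1,\dots,p_n$, where $2g-2+n>0$. Fix $r\geq 2$. A \emph{quasi-parabolic bundle} is a rank $r$ vector bundle $E$ on $C$ with trivialized determinant, together with full flags
$$0=E_{i,0}\subset E_{i,1}\subset\dots\subset E_{i,r}=E|_{p_i},\qquad 1\leq i\leq n.$$
These objects form a smooth irreducible stack $\M$.

A \emph{weight} is a pair $\sigma=(\ell,\lambda)$, where $\ell\in\R$ is the \emph{level} and $\lambda=(\lambda^i_j)$ is a real $n\times r$ matrix with $\lambda^i_r=0$ for all $i$. We write $|\lambda|=\sum_{i,j}\lambda^i_j$. Let $\Delta$ be the cone of weights with $\ell\geq0$ and
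$$\ell\geq\lambda^i_1\geq\lambda^i_2\geq\dots\geq\lambda^i_r=0\qquad\text{for all }i.$$
An integral weight $\sigma$ defines a line bundle $L(\sigma)$ on $\M$, whose fiber at $E$ is
$$\det R\Gamma(C,E)^{-\ell}\otimes\bigotimes_{i,j}(E_{i,j}/E_{i,j-1})^{-\lambda^i_j}.$$

\subsection{The algebra of conformal blocks}
The space $\V_\sigma=H^0(\M,L(\sigma))$ is zero unless $\sigma\in\Delta$, and for $\sigma\in\Delta$ it is the space of conformal blocks of \cite{TUY} (see \cite{Pauly,LS}). The \emph{algebra of conformal blocks} is the Cox ring
$$\V=\bigoplus_\sigma \V_\sigma$$
of $\M$. We grade it by level. The part of level $0$ is $\C$, so $\Spec\V$ has a distinguished point, the origin. Let $\beta(\V)$ be the least $D$ such that $\V$ is generated in levels $\leq D$. Let $\gamma(\V)$ be the least $D$ such that the origin is the only common zero of the elements of levels $1,\dots,D$. Then $\gamma(\V)\leq\beta(\V)$, and $\gamma(\V)$ is the analogue of the degree needed to define the null cone in invariant theory.

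Bounds are known in small rank. For $r=2$ and $g=0$, level $1$ suffices (see \cite{CT,SX}). Manon showed that levels $1$ and $2$ suffice for $r=2$ on a general pointed curve of any genus \cite{Manon}, and he treated $r=3$ on general curves of small genus \cite{Manon3}. For $r\geq4$, level $1$ is not enough in general (see \cite{MY1}). In arbitrary rank, finite generation was proved by Belkale and Gibney for unpointed stable curves \cite{BG} and by Moon and Yoo for pointed ones. Zhang and Zhou extended it to the other classical types \cite{ZZ}.

\subsection{Bounds on generators}
Throughout, we set
$$\nu=\max\{4,\min\{n+1,r\}\}.$$
Our first bound is independent of the genus, and stays bounded as $n$ grows.

\begin{theorem}\label{null}
We have $\gamma(\V)\leq r^2\nu^{r/2}$.
\end{theorem}

\begin{theorem}\label{main}
The algebra $\V$ is generated in levels $\leq r^4(g+n)\,\nu^{r/2}$.
\end{theorem}

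The factor $\nu^{r/2}$ is needed, on every curve.

\begin{theorem}\label{lower}
There is an absolute constant $c_0>0$ such that, whenever $n\geq3$,
$$\beta(\V)\geq\gamma(\V)\geq\max\bigl\{2^{\lfloor (r-2)/3\rfloor},\ (c_0\nu)^{r/2}\bigr\}.$$
\end{theorem}

So on a fixed curve with $n\geq 3$ marked points, we have $\beta(\V)=2^{\Theta(r)}$. For fixed $g$ and $n=r$, we have $\beta(\V)=r^{(1/2+o(1))r}$. We do not know whether the factor $g+n$ in Theorem~\ref{main} can be removed, and we do not treat singular curves.

The \emph{effective cone} of $\M$ is the cone spanned by the weights $\sigma$ with $\V_\sigma\neq0$. For $g=0$, Moon and Yoo conjectured that $\V$ is generated by the sections whose weights are the first integral points on the extremal rays of this cone (see \cite[Conjecture~1.4]{MY1}, in the numbering of the arXiv version). This is false, even if all the integral points on these rays are allowed.

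\begin{theorem}\label{conj}
Let $n\geq3$ and $r\geq7$. Let $A\subseteq\V$ be the subalgebra generated by all $\V_\sigma$ with $\sigma$ on an extremal ray of the effective cone. Then $\V$ is not a finite $A$-module. In particular, $A\neq\V$.
\end{theorem}

\subsection{Organization}
In Section~\ref{CA}, we bound $\beta(\V)$ in terms of $\gamma(\V)$. We discuss semistability in Section~\ref{SC}, and in Section~\ref{BPF} we construct sections that do not vanish at a given semistable bundle. We bound the extremal rays of semistability cones in Section~\ref{ER}, and deduce Theorems~\ref{null} and~\ref{main} in Section~\ref{UB}. Theorem~\ref{lower} is proved in Section~\ref{LB}, and Theorem~\ref{conj} in Section~\ref{MY}.

\section{A result from commutative algebra}\label{CA}
The numbers $\beta(R)$ and $\gamma(R)$ make sense for any finitely generated graded domain $R=\bigoplus_{m\geq0}R_m$ with $R_0=\C$. For invariant rings, Derksen gave a bound for $\beta$ that is quadratic in $\gamma$ (see \cite{Derksen}). We need a linear one. It follows from the Brian\c con--Skoda theorem of Lipman and Teissier \cite{LT}: if $I$ is an ideal in the local ring of a $d$-dimensional rational singularity, then the integral closure of $I^d$ is contained in $I$.

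\begin{lemma}\label{skoda}
If $R$ has dimension $d\geq 1$ and rational singularities, then $\beta(R)\leq d\gamma(R)$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(R)$. Let $A$ be the subalgebra and $I$ the ideal generated by $R_1,\dots,R_\gamma$. Then $R/I$ is finite dimensional, so $R$ is finite over $A$. An element $f\in R_m$ with $m>d\gamma$ therefore satisfies an equation $f^q+a_1f^{q-1}+\dots+a_q=0$ with $a_j\in A_{jm}\subseteq I^{jd}$. Hence $f$ lies in the localization of $I$ at the origin. Since $I$ is homogeneous, $f\in I$. So $f$ is a polynomial in elements of smaller degree.
\end{proof}

\begin{proposition}\label{betagamma}
We have $\beta(\V)\leq r^2(g+n)\gamma(\V)$.
\end{proposition}

\begin{proof}
Let $\V'$ be the algebra obtained by adding sufficiently many marked points to $C$. Moon and Yoo show that $\V'$ is the Cox ring of a $\Q$-factorial projective variety of Fano type, namely a moduli space of parabolic bundles (see \cite{MY1} for $g=0$ and \cite{MY2} for $g>0$). By \cite[Theorem~1.1]{GOST}, such a Cox ring is finitely generated and has log terminal, hence rational, singularities. The algebra $\V$ is the part of $\V'$ of weight zero at the new points, so it is the ring of invariants of a torus acting on $\V'$. By Boutot's theorem \cite{Boutot}, $\V$ has rational singularities.

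Let $W$ run over the irreducible representations of $\SL_r$ of level $\leq\ell$. By factorization \cite{TUY}, the part of $\V$ of level $\ell$ has dimension at most
$$\Bigl(\sum_W\dim W\Bigr)^n\Bigl(\sum_W(\dim W)^2\Bigr)^g=O\bigl(\ell^{(r^2-1)(g+n)}\bigr).$$
Thus $\dim\V\leq(r^2-1)(g+n)+1\leq r^2(g+n)$. Now apply Lemma~\ref{skoda}.
\end{proof}

\section{Stability conditions}\label{SC}
Let $E$ be a quasi-parabolic bundle and $\sigma=(\ell,\lambda)$ a weight. Put $c=-|\lambda|/r$. For a subbundle $F\subseteq E$, let $J_i(F)$ be the set of $j$ with $F|_{p_i}\cap E_{i,j}\neq F|_{p_i}\cap E_{i,j-1}$, and define
$$\sigma(F)=\ell\deg F+\sum_i\sum_{j\in J_i(F)}\lambda^i_j+c\rk F.$$
This is linear in $\sigma$, and $\sigma(E)=0$. For $\sigma\in\Delta$, we call $E$ \emph{$\sigma$-semistable} if $\sigma(F)\leq0$ for all subbundles $F$. Let
$$\Sigma(E)=\{\sigma\in\Delta\mid E\text{ is $\sigma$-semistable}\}.$$
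For each rank and each choice of the sets $J_i$, it is enough to test one subbundle of maximal degree. So $\Sigma(E)$ is a rational polyhedral cone.

\begin{lemma}\label{HM}
If some $f\in\V_\sigma$ does not vanish at $E$, then $\sigma\in\Sigma(E)$.
\end{lemma}

\begin{proof}
Let $F\subset E$ be a subbundle of rank $s$. Scaling the extension gives a family $E_t$ over $\mathbb A^1$ with $E_1=E$ and $E_0=F\oplus E/F$. It is $\C^*$-equivariant, where $u\in\C^*$ sends $t$ to $u^rt$, and acts on $E_0$ by $u^{r-s}$ on $F$ and by $u^{-s}$ on $E/F$. The action on the fiber of $L(\sigma)$ at $E_0$ is by $u^{-r\sigma(F)}$. In an equivariant trivialization, $f$ therefore restricts to a nonzero multiple of $t^{-\sigma(F)}$. It is regular at $t=0$, so $\sigma(F)\leq0$.
\end{proof}

If $F'\subseteq F\subseteq E$ are subbundles, then $G=F/F'$ inherits full flags $G_{i,\bullet}$, whose steps correspond to the elements of $J_i(F)\setminus J_i(F')$. For $\sigma\in\Delta$, let $\mu^i_1\geq\mu^i_2\geq\cdots$ be the numbers $\lambda^i_j$ with these indices, and put
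$$\sigma(G)=\ell\deg G+\sum_{i,j}\mu^i_j+c\rk G=\sigma(F)-\sigma(F').$$

We call $\sigma\in\Delta$ \emph{admissible} if it is integral, $\ell>0$ and $c\in\Z$. Fix such a $\sigma$ and an integer $k\geq1$. A \emph{test bundle} is a vector bundle $Y$ on $C$ of rank $k\ell$ and degree $kc+k\ell(g+n-1)$, with full flags $Y_{i,\bullet}$ at the points $p_i$. For $G$ as above, let $\cH_Y(G)\subseteq G\otimes Y$ be the subsheaf of sections whose value at each $p_i$ lies in
$$\sum_j G_{i,j}\otimes Y_{i,k\mu^i_j}.$$
This subspace has dimension $k\sum_j\mu^i_j$, so Riemann--Roch gives
\begin{equation}\label{chi}
\chi(\cH_Y(G))=k\sigma(G).
\end{equation}
Given a subbundle $G'\subseteq G$, we can choose a basis of $G|_{p_i}$ adapted both to $G'|_{p_i}$ and to the flag. This shows that $\cH_Y(G')=\cH_Y(G)\cap(G'\otimes Y)$, and that
\begin{equation}\label{exact}
0\to\cH_Y(G')\to\cH_Y(G)\to\cH_Y(G/G')\to0
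\end{equation}
is exact. We write $F\vee F'$ for the saturation of $F+F'$.

\begin{lemma}\label{super}
For $\sigma\in\Delta$ and subbundles $F,F'\subseteq E$, we have
$$\sigma(F\cap F')+\sigma(F\vee F')\geq\sigma(F)+\sigma(F').$$
\end{lemma}

\begin{proof}
By scaling and continuity, we may assume that $\sigma$ is admissible. The map $\cH_Y(F)\oplus\cH_Y(F')\to\cH_Y(F\vee F')$ has kernel $\cH_Y(F\cap F')$ and torsion cokernel. Now use \eqref{chi}.
\end{proof}

Let $\sigma\in\Sigma(E)$. We call $F$ \emph{tight} if $\sigma(F)=0$. By Lemma~\ref{super}, the tight subbundles are closed under $\cap$ and $\vee$. A \emph{Jordan--H\"older filtration} is a maximal chain $0=F_0\subsetneq\dots\subsetneq F_m=E$ of tight subbundles. Each factor $G_a=F_a/F_{a-1}$ satisfies $\sigma(G_a)=0$, and $\sigma(F)<0$ for all nonzero proper subbundles $F\subset G_a$.

\section{Base point freeness}\label{BPF}
\begin{proposition}\label{bpf}
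If $\sigma\in\Sigma(E)$ is admissible and $k\geq r^2$, then some element of $\V_{k\sigma}$ does not vanish at $E$.
\end{proposition}

Without marked points, bounds of this kind are due to Popa and to Popa and Roth \cite{Popa,PR}. Gavioli extended them to parabolic bundles \cite{Gavioli}; see also \cite{DHMT}. We need all the weights in $\Delta$, including those with $\lambda^i_1=\ell$. So we give a proof, which follows their method of counting dimensions in Quot schemes.

Let $G$ be a Jordan--H\"older factor of $E$. The \emph{type} of a subbundle $F\subseteq G$ consists of its rank, its degree and the numbers $\dim(F|_{p_i}\cap G_{i,j})$. The subbundles of a given type form a locally closed subset $B$ of a Quot scheme, and $\sigma(F)$ is constant on $B$.

\begin{lemma}\label{quot}
For $F\in B$, we have $\dim B\leq -r^2\sigma(F)$.
\end{lemma}

\begin{proof}
We may assume that $0\neq F\neq G$, so that $\delta=-\sigma(F)$ is a positive integer. Let $s=\rk F$ and $t=s(\rk G-s)+1$. Since $t(\delta+1)\leq 2t\delta\leq r^2\delta$, it suffices to show that $\dim B<t(\delta+1)$. Suppose not.

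Let $\overline B$ be the closure of $B$ in the Quot scheme. The morphism $I\mapsto\bigwedge^sI$ maps $\overline B$ onto a projective scheme $P$ of invertible subsheaves of $\bigwedge^sG$, and it is injective on $B$. Let $\mathcal N$ be the universal subsheaf on $P\times C$. For $x\in C$, let $\mathcal N_x$ be its restriction to $P\times\{x\}$, and let $P_x\subseteq P$ be the locus where $\mathcal N_x\to\bigwedge^sG|_x$ vanishes.

We claim that a closed subvariety $P'\subseteq P$ of dimension $\geq t$ meets $P_x$ in dimension $\geq\dim P'-t$. Evaluation at $x$ maps $P\setminus P_x$ to the Grassmannian of $s$-planes in $G|_x$, which has dimension $t-1$. Choosing $t$ hyperplanes with no common point on the Grassmannian, we see that $P_x$ is the zero set of $t$ sections of $\mathcal N_x^{-1}$. So we only need to show that $P'\cap P_x\neq\emptyset$. Otherwise the evaluation map contracts a complete integral curve $\Gamma\subseteq P'$. Then $\mathcal N_x|_\Gamma$ has degree $0$, and hence so does $\mathcal N_y|_\Gamma$ for every $y\in C$. Thus each map $\mathcal N_y|_\Gamma\to\bigwedge^sG|_y\otimes\mathcal O_\Gamma$ is either zero or an isomorphism onto a constant line. All the members of $\Gamma$ then have the same saturation, the same set of zeros and the same degree. There are only finitely many such subsheaves, which is absurd. This proves the claim.

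Applying the claim $\delta+1$ times, we find $I\in\overline B$ which is not saturated at $\delta+1$ distinct unmarked points. Let $F'$ be its saturation, and let $e_i$ be the length of $F'/I$ at $p_i$. Then
$$\deg F'\geq\deg F+\delta+1+\sum_ie_i.$$
The kernel of $I|_{p_i}\to G|_{p_i}$ has dimension $\leq e_i$, so semicontinuity gives
$$\dim(F'|_{p_i}\cap G_{i,j})\geq\dim(F|_{p_i}\cap G_{i,j})-e_i.$$
The contribution of $p_i$ to $\sigma(F)$ is $\sum_j(\mu^i_j-\mu^i_{j+1})\dim(F|_{p_i}\cap G_{i,j})$, where $\mu^i_{\rk G+1}=0$. It drops by at most $e_i\mu^i_1\leq e_i\ell$ when we pass to $F'$. Therefore $\sigma(F')\geq-\delta+\ell(\delta+1)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bpf}]
Let $Y$ be a test bundle. For every $E'\in\M$, we have $\chi(\cH_Y(E'))=0$. So the line bundle on $\M$ with fibers $\det R\Gamma(\cH_Y(E'))^{-1}$ has a canonical section, which is nonzero exactly where $H^0(\cH_Y(E'))=0$. Up to a constant factor, these fibers are
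$$\det R\Gamma(E'\otimes Y)^{-1}\otimes\bigotimes_{i,j}(E'_{i,j}/E'_{i,j-1})^{k\ell-k\lambda^i_j}.$$
Since $\det E'$ is trivialized, this line bundle is $L(k\sigma)$. By \eqref{exact}, it now suffices to find $Y$ with $H^0(\cH_Y(G))=0$ for all the factors $G$ of a Jordan--H\"older filtration of $E$.

Let $\mathcal P_Y$ be the sheaf of endomorphisms of $Y$ preserving the flags. The stack of test bundles is smooth. So there is a family of test bundles over a smooth irreducible variety $S$ whose Kodaira--Spencer maps $T_YS\to H^1(\mathcal P_Y)$ are surjective.

For a nonzero subbundle $F\subseteq G$, let $Z_F$ be the scheme of pairs $(Y,\varphi)$ with $Y\in S$ and $\varphi\in H^0(\cH_Y(F))$ such that the induced map $F^*\to Y$ is generically injective. Any nonzero section of $\cH_Y(G)$ gives a point of $Z_F$, where $F$ is the saturation of the image of $Y^*\to G$.

Locally on $S$, we can represent $R\Gamma(\cH_Y(F))$ by a map of vector bundles $K^0\to K^1$. Then $Z_F$ is open in the subscheme of the total space of $K^0$ where this map vanishes. These equations are transversal at $(Y,\varphi)$ if the composition
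$$T_YS\to H^1(\mathcal P_Y)\to H^1(\cH_Y(F))$$
is surjective, where the second map is induced by $\xi\mapsto(1\otimes\xi)\varphi$. This map of sheaves has torsion cokernel, because $F^*\to Y$ is generically injective. So it is surjective on $H^1$. By \eqref{chi}, $Z_F$ is either empty or of dimension $\dim S+k\sigma(F)$.

Now let $F$ vary in $B$. By Lemma~\ref{quot}, the triples $(F,Y,\varphi)$ form a family of dimension at most $\dim B+\dim S+k\sigma(F)\leq\dim S$. As $\varphi$ can be scaled, the image of this family in $S$ has dimension $<\dim S$. There are countably many types, so some $Y\in S$ avoids all these images, for all the factors $G$.
\end{proof}

\section{Bounds for extremal rays}\label{ER}
Derksen and Makam bounded the extremal rays of the semistability cone of a quiver representation by applying Cramer's rule to its Jordan--H\"older factors (see \cite[Sections~2 and~6]{DM}). We use the same technique for $\Sigma(E)$. Here the walls of $\Delta$ also have to be taken into account. There are at most $r$ factors, so the determinants involved have size at most $r$, however large $g$ and $n$ are.

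For $\sigma=(\ell,\lambda)\in\Delta$, let $U_\sigma$ be the linear span of the smallest face of $\Delta$ containing $\sigma$. It consists of the weights $\sigma'$ that satisfy with equality each defining inequality of $\Delta$ that $\sigma$ does. Equivalently, $\sigma\pm\varepsilon\sigma'\in\Delta$ for small $\varepsilon>0$.

\begin{lemma}\label{JH}
Suppose $\sigma$ spans an extremal ray of $\Sigma(E)$, and let $F_\bullet$ be a Jordan--H\"older filtration. If $\sigma'\in U_\sigma$ and $\sigma'(F_a)=0$ for all $a$, then $\sigma'\in\R\sigma$.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be tight. The difference of the two sides in Lemma~\ref{super} is a linear function of the weight, which is nonnegative on $\Delta$ and zero at $\sigma$. So it vanishes on $U_\sigma$. Applying this to $F\cap F_a$ and $F_{a-1}$ gives
$$\sigma'(F\cap F_a)-\sigma'(F\cap F_{a-1})=\sigma'\bigl((F\cap F_a)\vee F_{a-1}\bigr)-\sigma'(F_{a-1}).$$
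By the maximality of the chain, $(F\cap F_a)\vee F_{a-1}$ is $F_a$ or $F_{a-1}$, so the right side is zero. Summing over $a$, we get $\sigma'(F)=0$ for every tight $F$. Since $\Sigma(E)$ is defined by finitely many inequalities, $\sigma\pm\varepsilon\sigma'\in\Sigma(E)$ for small $\varepsilon$. The ray is extremal, so $\sigma'\in\R\sigma$.
\end{proof}

\begin{proposition}\label{ray}
Every extremal ray of $\Sigma(E)$ contains an admissible weight of level $\leq\nu^{r/2}$.
\end{proposition}

\begin{proof}
Let $\sigma=(1,\lambda)$ be the point of level $1$ on the ray. Let $G_1,\dots,G_m$ be the Jordan--H\"older factors, and let $r_a=\rk G_a$. Let $m_{a,i,v}$ be the number of weights of $G_a$ at $p_i$ that are equal to $v$. Introduce an unknown $z_{i,v}$ for each $i$ and each value $v\in(0,1)$ occurring in $\lambda^i$, and one more unknown $z$. Consider the integral linear system
\begin{equation}\label{system}
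\sum_i\sum_{0<v<1}m_{a,i,v}\,z_{i,v}+r_az=-\deg G_a-\sum_im_{a,i,1},\qquad 1\leq a\leq m.
\end{equation}
Since $\sigma(G_a)=0$, it has the solution $z_{i,v}=v$, $z=-|\lambda|/r$.

This solution is unique. Indeed, a solution of the homogeneous system defines a weight $\sigma'=(0,\lambda')\in U_\sigma$, where we replace each entry $v\in(0,1)$ of $\lambda^i$ by $z_{i,v}$, and the entries $0$ and $1$ by $0$. Adding the equations gives $z=-|\lambda'|/r$, so the equations say that $\sigma'(F_a)=\sigma'(F_{a-1})$ for all $a$. By Lemma~\ref{JH}, $\sigma'$ is a multiple of $\sigma$. It has level $0$, so it is zero.

In particular there are at most $m\leq r$ unknowns, and at most $\min\{n,r-1\}$ marked points contribute to the left side of \eqref{system}. For each $i$ we have $\sum_vm_{a,i,v}\leq r_a$. So the squared length of the $a$th row of coefficients is at most
$$r_a^2\min\{n+1,r\}\leq4^{r_a-1}\nu\leq\nu^{r_a}.$$
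Let $D$ be the absolute value of a nonzero maximal minor. Hadamard's inequality gives $D\leq\prod_a\nu^{r_a/2}=\nu^{r/2}$. By Cramer's rule, $D\sigma$ is admissible.
\end{proof}

\section{Bounds for generators}\label{UB}
The grading of $\V$ by weights gives an action of a torus $T$ on $\Spec\V$. For a closed point $x$, let $\omega(x)$ be the cone spanned by the weights $\sigma$ such that some element of $\V_\sigma$ is nonzero at $x$. The closure of $Tx$ is an affine toric variety, possibly not normal, and the cones $\omega(x')$ for $x'\in\overline{Tx}$ are exactly the faces of $\omega(x)$.

Evaluating sections at a quasi-parabolic bundle $E$ gives a point $x_E\in\Spec\V$, well defined up to $T$. By Lemma~\ref{HM} and Proposition~\ref{bpf},
\begin{equation}\label{orbitcone}
\omega(x_E)=\Sigma(E).
\end{equation}
To reach the other points of $\Spec\V$, we use the following lemma.

\begin{lemma}\label{onto}
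Let $\sigma\in\Delta$ be a nonzero integral weight and $R=\bigoplus_{k\geq0}\V_{k\sigma}$. Every closed point of $\Proj R$ is given by evaluation at a $\sigma$-semistable bundle.
\end{lemma}

\begin{proof}
We may assume $R\neq\C$. The open substack $\M^\sigma$ of $\sigma$-semistable bundles is then nonempty by Lemma~\ref{HM}. By Proposition~\ref{bpf}, evaluation defines a morphism $\pi:\M^\sigma\to\Proj R$. Since $\M$ is integral, $\pi$ is dominant on every nonempty open substack.

Fix an integer $q>nr^2$ and put $\sigma'=q\sigma+(1,0)$, so that $\sigma'(F)=q\sigma(F)+\deg F$. If $\sigma(F)>0$, then $\sigma(F)\geq1/r$ and $\deg F\geq-nr$, so $\sigma'(F)>0$. Hence $\M^{\sigma'}\subseteq\M^\sigma$. A general point of $\M$ is $\sigma$-semistable and has a semistable underlying bundle, so $\M^{\sigma'}$ is nonempty.

The parabolic weights $q\lambda^i_j/(q\ell+1)$ lie in $[0,1)$. So the semistable parabolic bundles with these weights and trivial determinant are corepresented by a projective moduli scheme $M$ (see \cite{MS,MaYo}), onto which $\M^{\sigma'}$ surjects. The elements of $R$ are pulled back from the stack which remembers only the steps of the flags where $\lambda$ jumps. Therefore the restriction of $\pi$ to $\M^{\sigma'}$ factors through $M$. Its image is closed and dense, so it is all of $\Proj R$.
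\end{proof}

\begin{proof}[Proof of Theorem~\ref{null}]
Let $Z\subseteq\Spec\V$ be the common zero set of the homogeneous elements of positive level $\leq r^2\nu^{r/2}$. It is closed and $T$-stable. If it contains a point other than the origin, then it contains a point $x$ such that $\omega(x)$ is a ray. Let $\sigma$ be the primitive integral weight on this ray, and let $T'\subset T$ be its kernel. Then $T'$ fixes $x$, and $\V^{T'}=R=\bigoplus_k\V_{k\sigma}$.

By Lemma~\ref{onto}, we can choose $E$ and $x_E$ so that $x$ and $x_E$ have the same image in $\Spec R$. Since $\{x\}$ is a closed $T'$-orbit, it lies in the closure of $T'x_E$. By \eqref{orbitcone}, $\omega(x)$ is an extremal ray of $\Sigma(E)$. Propositions~\ref{ray} and~\ref{bpf} now give a homogeneous $f\in R$ of positive level $\leq r^2\nu^{r/2}$ with $f(x_E)\neq0$. But $f(x)=f(x_E)$, which contradicts $x\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
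Combine Theorem~\ref{null} with Proposition~\ref{betagamma}.
\end{proof}

\section{Lower bounds}\label{LB}
As in the lower bound for quivers in \cite[Section~9]{DM}, we use a direct sum whose summands determine the weight. Our summands are line bundles, and we encode them as follows.

\begin{definition}
An \emph{array} is an $n\times r$ matrix $u$ over $\Q/\Z$ whose columns sum to zero. Its \emph{order} is the least common multiple of the orders of the elements $u_{ia}-u_{ib}$. A \emph{deformation} of $u$ is a real $n\times r$ matrix $w$ with equal column sums, such that $w_{ia}=w_{ib}$ whenever $u_{ia}=u_{ib}$. We call $u$ \emph{rigid} if every deformation has constant rows.
\end{definition}

We attach a weight to an array $u$. Lift its entries to $[0,1)$. Their sum is an integer. Add $1$ to the $j$ smallest entries of the first row, where $0\leq j<r$ is chosen to make the total sum divisible by $r$. Call the resulting matrix $\tilde u$. Any two entries in a row of $\tilde u$ differ by at most $1$. Let $\lambda^i$ be the $i$th row, sorted in decreasing order and shifted so that it ends in $0$, and put $\sigma_u=(1,\lambda)\in\Delta$. Note that $\sigma_u$ depends only on the multisets of entries in the rows of $u$.

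\begin{lemma}\label{array}
There is a quasi-parabolic bundle $E_u$ with $\sigma_u\in\Sigma(E_u)$, such that $\sigma_u$ spans an extremal ray of $\Sigma(E_u)$ if and only if $u$ is rigid.
\end{lemma}

\begin{proof}
Let $re$ be the sum of the entries of $\tilde u$. The integers $d_a=e-\sum_i\tilde u_{ia}$ sum to zero. Choose line bundles $G_1,\dots,G_r$ with $\deg G_a=d_a$ and trivial tensor product, and let $E_u=\bigoplus_aG_a$. At $p_i$, take the flag obtained by listing the summands in decreasing order of $\tilde u_{ia}$. Then $\sigma_u(G_a)=d_a+\sum_i\tilde u_{ia}-e=0$.

We claim that
$$\Sigma(E_u)=\{\sigma\in\Delta\mid\sigma(G_a)=0\text{ for all }a\}.$$
The inclusion $\subseteq$ holds because $\sum_a\sigma(G_a)=0$. Conversely, let $\sigma$ belong to the right side and put $F_a=G_1\oplus\dots\oplus G_a$. For any subbundle $F$, the subbundle $(F\cap F_a)\vee F_{a-1}$ is $F_a$ or $F_{a-1}$. So Lemma~\ref{super} gives $\sigma(F\cap F_a)\leq\sigma(F\cap F_{a-1})$ for all $a$, and hence $\sigma(F)\leq0$.

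It follows that $\sigma_u$ is extremal if and only if there is no nonzero $\sigma'=(0,\lambda')\in U_{\sigma_u}$ with $\sigma'(G_a)=0$ for all $a$. Let $w_{ia}$ be the entry of $\lambda'$ at the position of $G_a$ in the $i$th flag. The condition $\sigma'\in U_{\sigma_u}$ says that $w_{ia}=w_{ib}$ whenever $\tilde u_{ia}-\tilde u_{ib}\in\{0,\pm1\}$, that is, whenever $u_{ia}=u_{ib}$. The conditions $\sigma'(G_a)=0$ say that $w$ has equal column sums. So these weights $\sigma'$ are the deformations of $u$, modulo matrices with constant rows.
\end{proof}

\begin{lemma}\label{point}
If $u$ is rigid, then there is a point $x\in\Spec\V$ with $\omega(x)=\R_{\geq0}\sigma_u$, and $\gamma(\V)$ is at least the order of $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{array} and \eqref{orbitcone}, there is such a point in $\overline{Tx_{E_u}}$. It is not the origin. If $\ell\sigma_u$ is integral, then the order of $u$ divides $\ell$. So all homogeneous elements of smaller positive level vanish at $x$.
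\end{proof}

We construct rigid arrays from linear systems. Let $A$ be an invertible $m\times m$ matrix with entries in $\{0,1\}$, where $m<r$, and let $z\in\Q^m$ satisfy $Az\in\Z^m$. Suppose that the unknowns of this system are colored with $n$ colors, so that no equation contains two unknowns of the same color. Put $u_{ia}=z_v\bmod\Z$ if the $a$th equation contains an unknown $z_v$ of color $i$. Put $u_{ia}=0$ otherwise, and in particular for $a>m$.

\begin{lemma}\label{rigid}
This array is rigid, and its order is the least common denominator of $z$.
\end{lemma}

\begin{proof}
Every unknown occurs in some equation, and the last column of $u$ is zero. This gives the order. Let $w$ be a deformation. After subtracting a constant from each row, we may assume that its last column is zero. Then all its column sums are zero, and $w$ is built from a vector $z'\in\R^m$ in the same way that $u$ is built from $z$. Thus $Az'=0$, so $w=0$.
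\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $q=\lfloor(r-2)/3\rfloor$. Consider the $3q+1$ equations
$$z_{t-1}+a_t=0,\qquad a_t+b_t=0,\qquad z_{t-1}+b_t+z_t=0\qquad(1\leq t\leq q),\qquad z_q=1.$$
Give $z_t$ and $a_t$ the color $t$, and $b_t$ the color $t+1$, modulo $3$. The equations force $z_t=-2z_{t-1}$. So the system has a unique solution, in which $z_0=(-2)^{-q}$. By Lemmas~\ref{point} and~\ref{rigid}, $\gamma(\V)\geq2^q$.

For the second bound, we use a theorem of Alon and V\~u \cite[Section~2]{AV}: there are invertible $h\times h$ matrices with entries in $\{0,1\}$ whose inverse has an entry of absolute value at least $h^{h/2}2^{-O(h)}$. Choose $c_1\in(0,1]$ such that this can be taken to be at least $(c_1h)^{h/2}$ for all $h\geq1$, and put $c_0=c_1/32$. The bound is trivial for $r=2$, so let $r\geq3$.

Let $H=\min\{n-1,r-2\}$, so that $H\geq\nu/4$. Splitting $r-2$ into $\lceil(r-2)/H\rceil$ nearly equal parts, we can write $r-2=h_1+\dots+h_s$ with $H/2\leq h_t\leq H$. For each $t$, choose a matrix $A_t$ of size $h_t$ as above, with the large entry of $A_t^{-1}$ in position $(i_t,j_t)$. Our unknowns are a scalar $z_0$ and vectors $y_t\in\Q^{h_t}$. For $t\geq1$, write $z_t$ for the $i_t$th coordinate of $y_t$. With $e_j$ the $j$th unit vector, consider the $r-1$ equations
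$$A_ty_t+z_{t-1}e_{j_t}=0\qquad(1\leq t\leq s),\qquad z_s=1.$$
Since $h_t\leq n-1$, we can successively give the coordinates of $y_t$ distinct colors, all different from the color of $z_{t-1}$. The equations force $z_t=-(A_t^{-1})_{i_tj_t}z_{t-1}$. So the system has a unique solution, in which $z_0\neq0$. The denominator of $z_0$ is at least
$$|z_0|^{-1}\geq\prod_t(c_1h_t)^{h_t/2}\geq\Bigl(\frac{c_1\nu}{8}\Bigr)^{(r-2)/2}\geq\frac1\nu\Bigl(\frac{c_1\nu}{8}\Bigr)^{r/2}\geq(c_0\nu)^{r/2},$$
where the last step uses $\nu\leq2^r$. We conclude again by Lemmas~\ref{point} and~\ref{rigid}.
\end{proof}

\section{The conjecture of Moon and Yoo}\label{MY}
We now exhibit a rigid array and a non-rigid array with the same weight.

\begin{proof}[Proof of Theorem~\ref{conj}]
Identify $\Z/3$ with $\frac13\Z/\Z$. The nine triples in $(\Z/3)^3$ with sum zero are partitioned into the three sets
$$S_j=\{(a,\,a+j,\,a+2j)\mid a\in\Z/3\},\qquad j=0,1,2.$$
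On each $S_j$, every coordinate takes every value exactly once. Let $S_1'$ and $S_2'$ be obtained by removing one triple from each of $S_1$ and $S_2$. Let $u$ be the $3\times7$ array whose columns are the elements of $S_0$, $S_1'$ and $S_2'$. Let $u'$ be the one whose columns are the elements of $S_1$, $S_1'$ and $S_2'$, with repetitions. Pad both with zeros to size $n\times r$. Corresponding rows have the same multisets of entries, so $\sigma_u=\sigma_{u'}$.

A deformation of either array is constant on the padded rows. On the first three rows, it is given by functions $w_1,w_2,w_3:\Z/3\to\R$ and a constant $\kappa$ such that
$$f(a_1,a_2,a_3)=w_1(a_1)+w_2(a_2)+w_3(a_3)-\kappa$$
vanishes on all the columns.

The array $u$ is rigid. Indeed, $f$ has the same sum on $S_0$, $S_1$ and $S_2$. If it vanishes on $S_0$, $S_1'$ and $S_2'$, then it vanishes on all nine triples. Summing over the three triples with a given $i$th coordinate then shows that $w_i$ is constant.

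The array $u'$ is not rigid. It has at most six distinct columns, counting the zero column. So the solutions $(w_1,w_2,w_3,\kappa)$ form a space of dimension at least $10-6=4$, while those with constant $w_i$ form a space of dimension $3$.

By Lemma~\ref{array}, $\sigma_u$ lies in $\Sigma(E_{u'})$ and is not extremal there. By \eqref{orbitcone}, $\Sigma(E_{u'})$ is contained in the effective cone. So $\sigma_u$ is not extremal in the effective cone. On the other hand, Lemma~\ref{point} gives a point $x\in\Spec\V$ with $\omega(x)=\R_{\geq0}\sigma_u$. Every homogeneous element of $A$ of positive level vanishes on the curve $Tx$. Hence $\V$ is not finite over $A$.
\end{proof}

\end{document}
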